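\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgnorm}[1]{\|#1\|_{\psi_2}}

\title{A short proof of the sharp inequalities between\\
the sub-Gaussian norm and parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Leskel\"a and Zhukov that
$\sqrt{3/8}\,\sgnorm{X} \le \sigma_X \le \sqrt{\log 2}\,\sgnorm{X}$
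for every centered random variable $X$, with optimal constants.
The upper bound is obtained by taking expectations in one pointwise
inequality, which is a consequence of $1+z \le e^z$.
\end{abstract}

\section{Introduction}

The size of a centered real random variable $X$ with Gaussian-type tails is
usually measured either by its \emph{sub-Gaussian norm}
\[
 \sgnorm{X} \ = \ \inf\left\{ K>0 \colon \E e^{X^2/K^2} \le 2 \right\}
\]
or by its \emph{sub-Gaussian parameter}
\[
 \sigma_X \ = \ \inf\left\{ \sigma \ge 0 \colon
 \E e^{sX} \le e^{\sigma^2 s^2/2} \ \text{for all } s \in \R \right\},
\]
where $\inf\emptyset = \infty$.
That each quantity is bounded by a constant multiple of the other is a
textbook fact \cite{Buldygin_Kozachenko_2000,Wainwright_2019}.
The best constants were found only recently, by Leskel\"a and Zhukov
\cite{Leskela_Zhukov_2026}. The purpose of this note is to prove their
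result in a few lines of one-variable calculus.

\begin{theorem}[Leskel\"a and Zhukov]
\label{the:Main}
Every centered random variable $X$ satisfies
\[
 \sqrt{3/8}\,\sgnorm{X} \ \le \ \sigma_X \ \le \ \sqrt{\log 2}\,\sgnorm{X},
\]
and neither constant can be improved.
\end{theorem}

The last assertion follows from two examples, both taken from
\cite{Leskela_Zhukov_2026}.

\begin{example}
A standard Gaussian variable $Z$ has $\E e^{sZ} = e^{s^2/2}$, so $\sigma_Z = 1$.
Moreover, $\E e^{Z^2/K^2}$ equals $(1-2/K^2)^{-1/2}$ for $K^2>2$ and is
infinite otherwise, so $\sgnorm{Z} = \sqrt{8/3}$.
Thus $Z$ gives equality in the lower bound.
\end{example}

\begin{example}
A uniform random sign $R$ has $\E e^{R^2/K^2} = e^{1/K^2}$, so
$\sgnorm{R} = 1/\sqrt{\log 2}$. Moreover,
$\E e^{sR} = \cosh s \le e^{s^2/2}$, and the two sides agree to second order
at $s=0$, so $\sigma_R = 1$. Thus $R$ gives equality in the upper bound.
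\end{example}

The difficult half of Theorem~\ref{the:Main} is the upper bound, and the only
earlier proof known to us is that of \cite{Leskela_Zhukov_2026}.
There the moment generating function is maximised over a weakly compact set of
probability measures. Winkler's theorem on moment sets \cite{Winkler_1988}
gives a maximiser with at most three atoms, and Lagrange multipliers exclude
the case of three. Laws with two atoms are then treated using the formula of
Buldygin and Moskvichova \cite{Buldygin_Moskvichova_2013} and a further
monotonicity computation. None of these steps is needed here.

We follow instead the older method of bounding $e^{sx}$ pointwise by a
function whose expectation is controlled by the hypotheses. For instance,
Lan, Nemirovski, and Shapiro \cite[Lemma~2]{Lan_Nemirovski_Shapiro_2012} use
$e^x \le x + e^{9x^2/16}$ for small $s$ and a separate estimate for large $s$.
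Li's adaptation of their argument \cite{Li_2024} gives the constant
$(3/2)^{1/2}(\log 2)^{1/4} \approx 1.12$, against the optimal
$\sqrt{\log 2} \approx 0.83$. Our contribution is a pointwise bound
(Lemma~\ref{the:Pointwise}) that covers small and large $s$ at once and yields
the optimal constant. For the lower bound we claim no novelty, and use the
usual Gaussian averaging argument, as in
\cite[Lemma~1.6]{Buldygin_Kozachenko_2000},
\cite[Theorem~2.6]{Wainwright_2019}, and \cite{Leskela_Zhukov_2026}.

Section~\ref{sec:UpperBound} proves the upper bound and
Section~\ref{sec:LowerBound} the lower bound. Neither proof relies on any of
the cited works.

\section{Proof of upper bound}
\label{sec:UpperBound}

Section~\ref{sec:Criterion} gives a sufficient condition for the
sub-Gaussian parameter to be at most one. Section~\ref{sec:ConclusionUB}
verifies this condition for a suitable multiple of $X$.

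\subsection{A sufficient condition for sub-Gaussianity}
\label{sec:Criterion}

\begin{proposition}
\label{the:Criterion}
If $\E Y = 0$ and $\E e^{Y^2/2} \le \sqrt{e}$, then
$\E e^{sY} \le e^{s^2/2}$ for all $s \in \R$.
\end{proposition}

We deduce Proposition~\ref{the:Criterion} from the following inequality.

\begin{lemma}
\label{the:Pointwise}
For all $x \in \R$ and $s \ge 0$,
\begin{equation}
 \label{eq:Pointwise}
 e^{sx} \ \le \ 1 + x \int_0^s e^{t^2/2}\,dt
 + \big(e^{s^2/2}-1\big)\big(2e^{(x^2-1)/2}-1\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $g(x) = 2 - e^{(1-x^2)/2}$, which is positive because $\sqrt{e} < 2$.
The inequality $1+z \le e^z$ with $z = (x^2-1)/2$ shows that
\begin{equation}
 \label{eq:Tangent}
 g(x) - x g'(x) \ = \ 2 - (1+x^2)\,e^{(1-x^2)/2} \ \ge \ 0.
\end{equation}
Hence $x/g(x)$ is nondecreasing on $\R$. For $t \ge 0$ we therefore have
$(x-t)\,g(x) \le x\,g(x-t)$, that is,
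\[
 x\,e^{(1-(x-t)^2)/2} - x\,e^{(1-x^2)/2}
 \ \le \ t\,\big(2 - e^{(1-x^2)/2}\big).
\]
Multiplying by $e^{(x^2+t^2-1)/2}$ gives
\[
 x\,e^{tx} - x\,e^{t^2/2} \ \le \ t\,e^{t^2/2}\,\big(2e^{(x^2-1)/2}-1\big),
\]
and integrating over $t \in [0,s]$ gives \eqref{eq:Pointwise}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{the:Criterion}]
For $s \ge 0$, put $x=Y$ in \eqref{eq:Pointwise} and take expectations.
Because $\E Y = 0$ and $\E e^{(Y^2-1)/2} \le 1$, we obtain
\[
 \E e^{sY} \ \le \ 1 + \big(e^{s^2/2}-1\big)(2-1) \ = \ e^{s^2/2}.
\]
For $s<0$, apply this bound to $-Y$ and $-s$.
\end{proof}

\begin{remark*}
Inequality \eqref{eq:Tangent} says that every tangent to the bell curve
$y = e^{(1-x^2)/2}$ meets the vertical axis at height at most $2$.
Equality holds exactly at $x = \pm 1$, the two values of a random sign.
The monotonicity of $x/g(x)$ transfers this bound from tangents to secants,
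which is the idea behind Pompeiu's mean value theorem \cite{Pompeiu_1946}.
\end{remark*}

\subsection{Completing the proof of the upper bound}
\label{sec:ConclusionUB}

\begin{proof}[Proof of Theorem~\ref{the:Main}: Upper bound]
We may assume that $\sgnorm{X} < \infty$. Take any $K > \sgnorm{X}$, so that
$\E e^{X^2/K^2} \le 2$, and put $Y = X/(K\sqrt{\log 2})$.
The number $\theta = 1/(2\log 2)$ lies in $(0,1)$ because $e<4$, and so
Jensen's inequality gives
\[
 \E e^{Y^2/2} \ = \ \E\Big[\big(e^{X^2/K^2}\big)^{\theta}\Big]
 \ \le \ 2^{\theta} \ = \ \sqrt{e}.
\]
By Proposition~\ref{the:Criterion} we have $\sigma_Y \le 1$, which means that
$\sigma_X \le K\sqrt{\log 2}$. It remains to let $K \downarrow \sgnorm{X}$.
\end{proof}

\section{Proof of lower bound}
\label{sec:LowerBound}

\begin{proof}[Proof of Theorem~\ref{the:Main}: Lower bound]
We may assume that $\sigma_X < \infty$. Take any $\sigma > \sigma_X$, put
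$K = \sqrt{8/3}\,\sigma$, and let $Z$ be a standard Gaussian variable
independent of $X$. By Tonelli's theorem, $\E e^{\sqrt{2}XZ/K}$ may be computed
by averaging first over $Z$ or first over $X$. Comparing the two gives
\[
 \E e^{X^2/K^2}
 \ = \ \E e^{\sqrt{2}XZ/K}
 \ \le \ \E e^{\sigma^2 Z^2/K^2}
 \ = \ \E e^{3Z^2/8}
 \ = \ 2.
\]
Hence $\sgnorm{X} \le \sqrt{8/3}\,\sigma$, and the claim follows as
$\sigma \downarrow \sigma_X$.
\end{proof}

\end{document}
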